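\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\re}{Re}

\title{Discrete moments of $\zeta'(\rho)$ and the amount of linear independence needed in Ingham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ingham proved that $M(x)/\sqrt x$ is unbounded above and below if the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\Q$. We reach the same conclusion if the ordinates up to $T$ span a space of dimension at least $T(\log T)^{\theta}$ for some $\theta>(\sqrt5-1)/2$. Thus an independent set of density zero suffices, and the other ordinates may depend on it in any way. The exponent comes from the discrete moments of $\zeta'(\rho)$. Under standard conjectures, we show that it is optimal for arguments based on the sizes of $\zeta'(\rho)$ and the approximate positions of the zeros. We also treat the Liouville function and the squarefree numbers. For the latter, on the Riemann hypothesis, dimension $T^{3/4+\varepsilon}$ is enough.
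\end{abstract}

\section{Introduction}

One of the main reasons for studying the derivative of the Riemann zeta-function at its nontrivial zeros $\rho=\beta+i\gamma$ is the Mertens function
\[
M(x)=\sum_{n\le x}\mu(n).
\]
If the Riemann hypothesis (RH) holds and the zeros are simple, then $e^{-u/2}M(e^u)$ is a superposition of waves $e^{i\gamma u}$ with amplitudes $1/(\rho\zeta'(\rho))$. Information about these amplitudes is encoded in the discrete moments
\[
J_k(T)=\frac1{N(T)}\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k},
\]
where $N(T)\sim\frac{T}{2\pi}\log T$ counts the zeros with $0<\gamma\le T$. For $k>0$ their order of magnitude was predicted by Gonek~\cite{Go} and Hejhal~\cite{He}. Assuming RH, Kirila~\cite{Ki} adapted a method of Harper to prove that
\begin{equation}\label{upper}
J_k(T)\ll_k(\log T)^{k(k+2)}\qquad(k>0),
\end{equation}
and Gao~\cite{Ga} proved that
\begin{equation}\label{lower}
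J_k(T)\gg_k(\log T)^{k(k+2)}\qquad(k>0).
\end{equation}

In this paper we apply these estimates to the conjecture that
\begin{equation}\label{goal}
\limsup_{x\to\infty}\frac{M(x)}{\sqrt x}=+\infty
\qquad\text{and}\qquad
\liminf_{x\to\infty}\frac{M(x)}{\sqrt x}=-\infty .
\end{equation}
Odlyzko and te Riele~\cite{OtR} disproved the inequality $|M(x)|\le\sqrt x$, and Hurst~\cite{Hu} showed that both limits exceed $1.826$ in absolute value. Even the inequality $|M(x)|\le2\sqrt x$ has not been refuted; see \cite{Pi}.

Ingham~\cite{In} deduced \eqref{goal} in 1942 from the assumption that the positive ordinates satisfy no linear relations over $\Q$, or only finitely many. Bateman, Brown, Hall, Kloss and Stemmler~\cite{BBHKS} showed that only relations with coefficients at most $2$ in absolute value need be excluded. Lamzouri~\cite{La} obtained a rate in \eqref{goal} from a quantitative independence conjecture and the conjectured bounds for negative moments.

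There are also criteria involving only some of the zeros, such as the $N$-independence of Anderson and Stark~\cite{AS} (see also \cite{BT}) and the self-sufficiency of Martin and Ng~\cite{MN}. These require that the other ordinates should not be combinations of the chosen ones. Martin and Ng remark that plain independence of a subset is enough for a positive lower density in a two-way prime number race. For $M(x)$ there is the additional difficulty that the amplitudes vary greatly in size.

We assume only a lower bound for
\[
d(T)=\dim_{\Q}\,\operatorname{span}_{\Q}\{\gamma:0<\gamma\le T\}.
\]
Conjecturally $d(T)=N(T)$. Throughout the paper we write
\[
\phi=\frac{\sqrt5-1}{2}=0.618\ldots,\qquad\text{so that }\ 1-\phi^2=\phi,
\]
and $y_+=\max(y,0)$.

\begin{theorem}\label{Thm1}
Suppose that
\begin{equation}\label{hyp}
d(T)\ge T(\log T)^{\phi}\exp\big(4\sqrt{\log\log T}\,\big)
\end{equation}
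for all large $T$. Then \eqref{goal} holds. More precisely, for every real $B$ and either choice of sign,
\begin{equation}\label{mean}
\limsup_{X\to\infty}\frac1{\log X}\int_1^X\Big(\pm\frac{M(x)}{\sqrt x}-B\Big)_+\frac{dx}{x}>0 .
\end{equation}
The same statements hold for the Liouville sum $L(x)=\sum_{n\le x}\lambda(n)$.
\end{theorem}

\noindent Neither RH nor the simplicity of the zeros is assumed. The right-hand side of \eqref{hyp} is $N(T)(\log T)^{-0.38\ldots+o(1)}$. So the hypothesis allows every ordinate to occur in relations, and it allows almost all ordinates to be combinations of a set of density zero.

For $m$-free numbers a power of $T$ can be saved. Let $Q_m(x)$ be the number of $m$-free integers up to $x$. The consequences of full linear independence for $Q_m(x)$ are described in \cite{MOT}.

\begin{theorem}\label{Thm2}
Assume RH. Let $m\ge2$ be an integer and let $\varepsilon>0$. If $d(T)\ge T^{\frac12+\frac1{2m}+\varepsilon}$ for arbitrarily large values of $T$, then $x^{-1/(2m)}\big(Q_m(x)-x/\zeta(m)\big)$ is unbounded above and below.
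\end{theorem}

Our third result concerns the exponent $\phi$. It assumes a weak form of Gonek's conjecture that $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2}\asymp T$.

\begin{theorem}\label{Thm3}
Assume RH, that the zeros are simple, and that $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2}\ll T^{3/2}$. Let $\theta<\phi$. Then there are signs $s_\gamma$ and distinct real numbers $\tilde\gamma$, indexed by the positive ordinates, with the following properties.
\begin{enumerate}
\item[(i)] $|\tilde\gamma-\gamma|\le\exp(-\gamma^{1/4})$ for every $\gamma>0$.
\item[(ii)] For large $T$, the numbers $\tilde\gamma$ with $\gamma\le T$ span a space of dimension at least $T(\log T)^\theta$ over $\Q$.
\item[(iii)] The series
\[
\sum_{j}\ \sum_{2^j<\gamma\le2^{j+1}}\frac{s_\gamma\,e^{i\tilde\gamma u}}{\rho\zeta'(\rho)}
\]
converges uniformly for $u\in\R$, and its sum is bounded.
\end{enumerate}
\end{theorem}

\noindent Under these assumptions, then, a proof of Theorem~\ref{Thm1} with a smaller exponent must use either the arguments of the numbers $\zeta'(\rho)$ or extremely precise information about the ordinates.

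The form \eqref{mean} of our conclusion has the following consequence.

\begin{corollary}
Assume \eqref{hyp} and the weak Mertens conjecture $\int_1^XM(x)^2x^{-2}dx\ll\log X$. Then, for every $B>0$, each of the inequalities $M(x)>B\sqrt x$ and $M(x)<-B\sqrt x$ holds on a set of positive upper logarithmic density.
\end{corollary}

\begin{proof}
Let $\mathcal A$ be the set on which $\pm M(x)>B\sqrt x$. By Cauchy--Schwarz, the square of the integral in \eqref{mean} is
\[
\le\int_1^X\frac{M(x)^2}{x^2}\,dx\int_{\mathcal A\cap[1,X]}\frac{dx}x\ll\log X\int_{\mathcal A\cap[1,X]}\frac{dx}x .
\]
The claim now follows from \eqref{mean}.
\end{proof}

Ng~\cite{Ng} showed that RH and the bound $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2}\ll T$ imply both the weak Mertens conjecture and the existence of a limiting distribution for $e^{-u/2}M(e^u)$. By the corollary, \eqref{hyp} makes the support of this distribution unbounded in both directions.

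We have not been able to prove \eqref{goal} unconditionally. Although \eqref{hyp} is much weaker than linear independence, it remains unproved. As far as we know, it has not even been shown that $d(T)$ ever exceeds $1$.

\section{The idea behind the proof of Theorem~\ref{Thm1}}

Suppose that $M(x)\le B\sqrt x$. Then RH holds and the zeros are simple. Let $\gamma_1<\dots<\gamma_r$ be linearly independent ordinates. As in \cite{BBHKS}, we average $e^{-u/2}M(e^u)$ against a Riesz product formed from these frequencies, with arbitrary phases $x_1,\dots,x_r$. This gives a real trigonometric polynomial $P(x_1,\dots,x_r)$ that is at most $B$ everywhere. If there are no relations among the ordinates, then $P$ is linear, and aligning the phases gives
\begin{equation}\label{linear}
\sum_{j\le r}\frac1{|\rho_j\zeta'(\rho_j)|}\le B .
\end{equation}

In our situation, every ordinate that is a signed sum of several $\gamma_j$ contributes a nonlinear term to $P$. Such terms can destroy \eqref{linear}. For example, $\sin(r^{-1/2}\sum_{j\le r}\re x_j)$ is bounded by $1$, although its linear coefficients have total size $\asymp\sqrt r$. Two features of $P$ allow us to recover a version of \eqref{linear}. It has few terms, since each ordinate supplies at most one conjugate pair. Also, by \eqref{upper}, few of the amplitudes are very small.

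We choose $x_1,x_2,\dots$ in turn, at random, giving $x_j$ a slight bias in the direction that increases $P$. The expected gain at step $j$ is proportional to the expected modulus of the coefficient of $x_j$, which is a polynomial in $x_1,\dots,x_{j-1}$. The earlier biases might have pushed this polynomial towards zero. We show in \S3 that if it has $K$ terms, then biases of size $1/\log K$ cost only a constant factor. This requires no upper bound for the coefficients, which is why negative moments of $\zeta'(\rho)$ play no part in Theorem~\ref{Thm1}.

It remains to see when the sum in \eqref{linear} must diverge. In the worst case the independent ordinates are those at which $|\zeta'(\rho)|$ is largest. By \eqref{upper} and \eqref{lower}, roughly $T(\log T)^{1-v^2}$ zeros up to height $T$ have $|\zeta'(\rho)|$ as large as $(\log T)^{1+v}$. In the range $2^j<\gamma\le2^{j+1}$ they contribute about $j^{-v^2-v}$. The sum over $j$ diverges when $v^2+v<1$, that is, when $1-v^2>\phi$. This is the source of the exponent in Theorems~\ref{Thm1} and~\ref{Thm3}.

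\section{A lower bound for the maximum of a sparse polynomial}

Let $\T$ be the unit circle, with its uniform probability measure. In this section a polynomial on $\T^r$ is a finite linear combination of monomials $x_1^{n_1}\cdots x_r^{n_r}$ with integer exponents. A polynomial with no constant term can be written uniquely as
\begin{equation}\label{decomp}
P(x)=\sum_{j=1}^r\sum_{n\ne0}h_{j,n}(x_1,\dots,x_{j-1})\,x_j^n .
\end{equation}

The next result is reminiscent of a bound of Crowston, Gutin, Jones, Kim and Ruzsa~\cite{CGJKR} on the cube $\{-1,1\}^r$, in which the loss is the logarithm of the total number of terms. That loss would be too large here. Ours depends only on the number of terms attached to a single variable.

\begin{proposition}\label{Prop1}
Let $P$ be a real-valued polynomial of the form \eqref{decomp}. Let $K\ge2$ and $I\subseteq\{1,\dots,r\}$. Suppose that for each $j\in I$ the polynomial $h_{j,1}$ has at least one and at most $K$ nonzero coefficients, each of modulus at least $b_j$. Then
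\[
\max_{x\in\T^r}P(x)\ge\frac1{e(1+\ell)}\sum_{j\in I}b_j,\qquad\text{where }\ \ell=\frac{\log K}{\log2}.
\]
\end{proposition}

\begin{proof}
Put $p=1/(1+\ell)$. We define random points $X_1,\dots,X_r\in\T$ successively. Given $X_1,\dots,X_{j-1}$, write $h_{j,1}(X_1,\dots,X_{j-1})=|h_{j,1}|\,\omega_j$, taking $\omega_j=0$ if this value vanishes. Let $X_j$ have conditional density
\[
1+p\re(\omega_jx)\qquad(x\in\T).
\]
The conditional mean of $X_j^n$ is $p\overline{\omega_j}/2$ for $n=1$, is $p\omega_j/2$ for $n=-1$, and vanishes for $|n|\ge2$. Since $P$ is real-valued, $h_{j,-1}=\overline{h_{j,1}}$ on $\T^{j-1}$. Hence
\begin{equation}\label{gain}
\E P(X)=p\sum_{j=1}^r\E\,|h_{j,1}(X_1,\dots,X_{j-1})| .
\end{equation}

We claim that if a polynomial $h$ on $\T^j$ has exactly $t\ge1$ nonzero coefficients, each of modulus at least $b$, then
\begin{equation}\label{claim}
\E\,|h(X_1,\dots,X_j)|\ge(1-p)^{\log t/\log2}\,b .
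\end{equation}
We use induction on $j$, the case $j=0$ being clear. Write $h=\sum_ng_n(x_1,\dots,x_{j-1})x_j^n$. If only one $g_n$ is nonzero, then $|h|=|g_n|$ and the inductive hypothesis applies. Otherwise some nonzero $g_n$ has at most $t/2$ terms. The conditional density of $X_j$ is at least $1-p$, so
\begin{align*}
\E\big[\,|h|\ \big|\ X_1,\dots,X_{j-1}\big]&\ge(1-p)\int_{\T}|h(X_1,\dots,X_{j-1},x)|\,dx\\
&\ge(1-p)\,|g_n(X_1,\dots,X_{j-1})| .
\end{align*}
The last step holds because a Fourier coefficient is bounded by the $L^1$ norm. Taking expectations and applying the inductive hypothesis to $g_n$ proves \eqref{claim}.

Finally, $(1-p)^\ell=(1+1/\ell)^{-\ell}\ge1/e$. So \eqref{gain} and \eqref{claim} give $\E P(X)\ge(p/e)\sum_{j\in I}b_j$, and the proposition follows.
\end{proof}

\section{Notation and Setup}

Let $\Gamma$ be the set of distinct positive ordinates. Its least element lies between $14$ and $15$, and the Riemann--von Mangoldt formula gives
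\begin{equation}\label{N}
N(nY)\ll n^2N(Y)\qquad(n\ge1,\ Y\ge16).
\end{equation}

We call a measurable function $f:[0,\infty)\to\R$ \emph{admissible} if $f(u)\ll e^{Cu}$ for some $C$ and its Laplace transform
\[
G(z)=\int_0^\infty f(u)e^{-zu}\,du
\]
has the following properties. It continues meromorphically to the plane. It has no pole on the positive real axis and at most a simple pole at $0$. Its other poles on the imaginary axis lie among the points $\pm i\gamma$ with $\gamma\in\Gamma$.

For real $\xi$ let $a(\xi)$ be the residue of $G$ at $i\xi$. Then $a(-\xi)=\overline{a(\xi)}$, and $a(\xi)=0$ unless $\xi=0$ or $|\xi|\in\Gamma$. We study the consequences of the one-sided condition
\begin{equation}\label{onesided}
\lim_{U\to\infty}\frac1U\int_0^U\big(f(u)-B\big)_+\,du=0 ,
\end{equation}
which holds in particular if $f(u)\le B$ for all large $u$.

\begin{proposition}\label{Prop2}
There is an absolute constant $H_0$ with the following property. Let $f$ be admissible and suppose that \eqref{onesided} holds.
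\begin{enumerate}
\item[(a)] $G$ has no poles with $\re z>0$, and its poles with $\re z=0$ are simple.
\item[(b)] Let $w$ be a positive function on $[14,\infty)$ such that $\sqrt y\,w(y)$ is nonincreasing, and put
\[
E(Y)=\#\{\gamma\in\Gamma:\gamma\le Y,\ |a(\gamma)|<w(\gamma)\}.
\]
Let $H\ge H_0$ and $D=\lceil2\sqrt{\log H}\,\rceil$. Let $\cY$ be a finite nonempty set of powers of $2$, each at least $16$, such that
\begin{equation}\label{cond}
d(Y)\ge N(Y)/H\quad\text{and}\quad d(Y)\ge2E(DY)\qquad(Y\in\cY).
\end{equation}
Then
\[
\sum_{Y\in\cY}d(Y)\,w(DY)\le\big(B-a(0)\big)\exp\big(3\sqrt{\log H}\,\big).
\]
\end{enumerate}
\end{proposition}

We prove this in \S\S5 and 6. To apply it we need to count the large values of $|\zeta'(\rho)|$. Assume RH and let $v>0$. We discard the zeros with $\gamma\le\sqrt Y$, and apply Markov's inequality and \eqref{upper} with $k=v$ to the rest. Since $v(v+2)-2v(1+v)=-v^2$, this gives
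\begin{equation}\label{large}
\#\{0<\gamma\le Y:|\zeta'(\rho)|>(\log\gamma)^{1+v}\}\ll_vY(\log Y)^{1-v^2}.
\end{equation}

\begin{proof}[Deduction of Theorem~\ref{Thm1}]
Let $f(u)$ be $\pm e^{-u/2}M(e^u)$ or $\pm e^{-u/2}L(e^u)$. With $s=\frac12+z$ we have, respectively,
\[
G(z)=\pm\frac1{s\zeta(s)}\qquad\text{or}\qquad G(z)=\pm\frac{\zeta(2s)}{s\zeta(s)} ,
\]
so $f$ is admissible. Suppose that \eqref{mean}, or its analogue for $L(x)$, fails. Then \eqref{onesided} holds. Since $\zeta(2s)\ne0$ for $\re s\ge\frac12$, part (a) of the proposition shows that RH is true and that the zeros are simple.

On RH we have $1/\zeta(1+it)\ll\log\log t$ for $t\ge14$, by a theorem of Littlewood \cite[\S14.9]{Ti}. So in either case there is a constant $c>0$ with
\[
|a(\gamma)|\ge\frac{c}{\gamma\,|\zeta'(\rho)|\log\log\gamma}\qquad(\gamma\in\Gamma).
\]
We take
\[
w(y)=\frac{c}{y(\log y)^{1+\phi}\log\log y}.
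\]
Then \eqref{large} with $v=\phi$ gives $E(Y)\ll Y(\log Y)^{\phi}$.

Let $T$ be large, let $H=\log T$, and let $\cY$ consist of the powers of $2$ in $[\sqrt T,T]$. For $Y\in\cY$ we have $N(Y)/H\ll Y$ and $E(DY)\ll DY(\log T)^\phi$, whereas \eqref{hyp} gives
\[
d(Y)\gg Y(\log T)^\phi\exp\big(4\sqrt{\log H}\,\big).
\]
Hence \eqref{cond} holds. Since $\#\cY\gg\log T$, we also have
\[
\sum_{Y\in\cY}d(Y)\,w(DY)\gg\frac{\exp(4\sqrt{\log H}\,)}{D\log\log T}\gg\frac{\exp(4\sqrt{\log H}\,)}{(\log H)^{3/2}} .
\]
This contradicts part (b) when $T$ is large. So \eqref{mean} holds for every $B$ and both signs, and \eqref{goal} follows.
\end{proof}

\section{Some lemmas}

Throughout this section and the next, $f$ is admissible and satisfies \eqref{onesided}. We use Landau's theorem \cite[Lemma 15.1]{MV}: if the Laplace transform of a nonnegative function has a finite abscissa of convergence, then it is singular at that real point. The first lemma contains part (a) of Proposition~\ref{Prop2}.

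\begin{lemma}\label{Lem-Landau}
The integral defining $G(z)$ converges absolutely for $\re z>0$, and the poles of $G$ on the imaginary axis are simple. For every real $\xi$,
\[
\lim_{\sigma\to0^+}\sigma\int_0^\infty f(u)e^{-i\xi u}e^{-\sigma u}\,du=a(\xi).
\]
\end{lemma}

\begin{proof}
Let $G_+$ and $G_-$ be the Laplace transforms of $(f-B)_+$ and $(B-f)_+$. By \eqref{onesided} and partial integration, $G_+(z)$ converges for $\re z>0$, and
\begin{equation}\label{abel}
\sigma G_+(\sigma)\to0\qquad\text{as }\sigma\to0^+ .
\end{equation}
For large $\re z$ we have $G_-(z)=B/z+G_+(z)-G(z)$. The right-hand side is meromorphic in $\re z>0$ and has no pole on the positive real axis. By Landau's theorem, $G_-(z)$ converges for $\re z>0$, and so $G(z)$ converges absolutely there.

As $\sigma\to0^+$ we have $G(\sigma)\ll1/\sigma$ by admissibility, and hence $G_-(\sigma)\ll1/\sigma$. Therefore
\[
|G(\sigma+i\xi)|\le|B|/\sigma+G_+(\sigma)+G_-(\sigma)\ll1/\sigma .
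\]
So $G$ has at most a simple pole at $i\xi$, and $\sigma G(\sigma+i\xi)\to a(\xi)$.
\end{proof}

Next we pass from $f$ to a polynomial. Given ordinates $\gamma_1,\dots,\gamma_r$ and a vector $\nu\in\{-1,0,1\}^r$, we write
\[
\xi_\nu=\sum_j\nu_j\gamma_j,\qquad|\nu|=\sum_j|\nu_j|,\qquad x^\nu=\prod_jx_j^{\nu_j}.
\]

\begin{lemma}\label{Lem-Riesz}
Let $\gamma_1,\dots,\gamma_r\in\Gamma$ be linearly independent over $\Q$, and let $S\subseteq\{1,\dots,r\}$. Put
\[
P_S(x)=\sum_{\nu}2^{-|\nu|}a(\xi_\nu)\,x^\nu ,
\]
where the sum is over the nonzero $\nu\in\{-1,0,1\}^r$ supported in $S$. Then $P_S$ is real-valued, and $P_S(x)\le B-a(0)$ for all $x\in\T^r$.
\end{lemma}

\begin{proof}
The terms $\nu$ and $-\nu$ are complex conjugates, so $P_S$ is real-valued. Fix $x\in\T^r$ and form the Riesz product
\[
R(u)=\prod_{j\in S}\big(1+\re(x_je^{-i\gamma_ju})\big)=1+\sum_\nu2^{-|\nu|}x^\nu e^{-i\xi_\nu u}.
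\]
Since $0\le R\le2^r$, we have
\[
\sigma\int_0^\infty f(u)R(u)e^{-\sigma u}\,du\le B\sigma\int_0^\infty R(u)e^{-\sigma u}\,du+2^r\sigma G_+(\sigma).
\]
Let $\sigma\to0^+$. The left-hand side tends to $a(0)+P_S(x)$ by Lemma~\ref{Lem-Landau}. The right-hand side tends to $B$, by \eqref{abel} and because $\xi_\nu\ne0$ for $\nu\ne0$.
\end{proof}

\section{Proof of Proposition~\ref{Prop2}}

It remains to prove part (b). Let $\gamma_1<\dots<\gamma_r$ be the elements of $\Gamma\cap(0,\max\cY]$ that do not lie in the rational span of the smaller elements of $\Gamma$. They are linearly independent, and for each $Y\in\cY$ exactly $d(Y)$ of them are at most $Y$.

By a \emph{word} we mean a nonzero vector $\nu\in\{-1,0,1\}^r$ whose last nonzero entry is $+1$ and for which $|\xi_\nu|\in\Gamma$. Its \emph{head} is the index of that entry, its \emph{length} is $|\nu|$, and its \emph{value} is $|\xi_\nu|$. The $j$-th unit vector is a word with head $j$. By linear independence, distinct words have distinct values. A word with head $j$ and length $n$ has value at most $n\gamma_j$. Consequently,
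\begin{equation}\label{words}
\#\{\text{words of length at most }n\text{ whose head }j\text{ has }\gamma_j\le Y\}\le N(nY).
\end{equation}

\subsection{A random subset of the basis}

Put $q=\exp(-\sqrt{\log H}\,)$, so that $q^D\le H^{-2}$. Form $S\subseteq\{1,\dots,r\}$ by including each index independently with probability $q$. We call $j\in S$ \emph{good} if none of the following occurs.
\begin{enumerate}
\item[(1)] Some word with head $j$, supported in $S$, has length greater than $D$.
\item[(2)] Some word with head $j$, supported in $S$, has length at most $D$ and has a value $\gamma$ with $|a(\gamma)|<w(\gamma)$.
\item[(3)] More than $H^2$ words with head $j$ have length at most $D$.
\end{enumerate}
Let $I$ be the set of good indices. We fix $Y\in\cY$ and estimate how many indices $j$ with $\gamma_j\le Y$ are lost for each reason.

A word of length $n$ is supported in $S$ with probability $q^n$. By \eqref{words} and \eqref{N}, the expected number of indices satisfying (1) is at most
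\[
\sum_{n>D}q^nN(nY)\ll N(Y)\sum_{n>D}n^2q^n\ll\frac{D^2N(Y)}{H^2}.
\]
A word as in (2) has value at most $DY$. Since values are distinct, there are at most $E(DY)$ candidates, and each is supported in $S$ with probability at most $q$. So the expected number of indices satisfying (2) is at most $qE(DY)$. By \eqref{words} again, the number of indices satisfying (3) is at most $N(DY)/H^2\ll D^2N(Y)/H^2$.

Using \eqref{cond}, we conclude that
\begin{equation}\label{goodcount}
\E\,\#\{j\in I:\gamma_j\le Y\}\ge q\,d(Y)-\frac{q\,d(Y)}2-O\Big(\frac{D^2d(Y)}{H}\Big)\ge\frac{q\,d(Y)}4 ,
\end{equation}
provided that $H_0$ is large enough.

\subsection{The sum over $\cY$}

Since $\sqrt y\,w(y)$ is nonincreasing and $\cY$ consists of powers of $2$,
\[
\sum_{\substack{Y\in\cY\\Y\ge\gamma_j}}w(DY)\le w(D\gamma_j)\sum_{n\ge0}2^{-n/2}\le4w(D\gamma_j).
\]
We sum this over $j\in I$, take expectations and apply \eqref{goodcount}. It follows that $S$ can be chosen so that
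\begin{equation}\label{mass}
\sum_{j\in I}w(D\gamma_j)\ge\frac q{16}\sum_{Y\in\cY}d(Y)\,w(DY).
\end{equation}

\subsection{The maximum of $P_S$}

Fix such a set $S$, and write the polynomial $P_S$ of Lemma~\ref{Lem-Riesz} in the form \eqref{decomp}. The coefficients of $h_{j,1}$ are the numbers $2^{-|\nu|}a(\xi_\nu)$, where $\nu$ runs over the words with head $j$ that are supported in $S$.

Let $j$ be good. There is at least one such word, namely the unit vector. As (1) and (3) fail, there are at most $H^2$ of them, and all have length at most $D$. As (2) fails and $w$ is nonincreasing, each of the corresponding coefficients has modulus at least $2^{-D}w(D\gamma_j)$.

We may therefore apply Proposition~\ref{Prop1} with $K=H^2$. Together with Lemma~\ref{Lem-Riesz} and \eqref{mass}, it gives
\[
B-a(0)\ge\max_{x\in\T^r}P_S(x)\ge\frac{2^{-D}q}{16e\,(1+2\log H/\log2)}\sum_{Y\in\cY}d(Y)\,w(DY).
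\]
Now $2^{-D}q\ge\frac12\exp\big(-(1+2\log2)\sqrt{\log H}\,\big)$ and $1+2\log2<3$. So the factor in front of the sum exceeds $\exp(-3\sqrt{\log H}\,)$ if $H_0$ is large enough. This proves Proposition~\ref{Prop2}. \qed

\section{Proofs of Theorems~\ref{Thm2} and \ref{Thm3}}

\subsection{The $m$-free numbers}

Let $f(u)=\pm e^{-u/2}\big(Q_m(e^{mu})-e^{mu}/\zeta(m)\big)$. With $s=\frac12+z$,
\[
\pm G(z)=\frac{\zeta(s/m)}{s\zeta(s)}-\frac1{\zeta(m)(s-m)} .
\]
The poles at $s=m$ cancel, so $f$ is admissible. Suppose that $f$ is bounded above. On RH we have $\zeta(\rho/m)\ne0$, so Proposition~\ref{Prop2}(a) shows that the zeros are simple. Hence $a(\gamma)=\pm\zeta(\rho/m)/(\rho\zeta'(\rho))$.

For every $\delta>0$, RH gives $\zeta'(\rho)\ll\gamma^\delta$ and $|\zeta(1-\rho/m)|\gg\gamma^{-\delta}$; see \cite[\S14.2]{Ti}. The functional equation then gives $|\zeta(\rho/m)|\gg\gamma^{\frac12-\frac1{2m}-\delta}$. So for a suitable $c>0$ the function
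\[
w(y)=c\,y^{-\frac12-\frac1{2m}-\frac\varepsilon2}
\]
has $E(Y)=0$ for all $Y$.

Let $Y$ be a large power of $2$. We apply Proposition~\ref{Prop2}(b) with $\cY=\{Y\}$ and $H=Y^2$. Condition \eqref{cond} holds because $d(Y)\ge1$, and we obtain
\[
d(Y)\ll(Y\log Y)^{\frac12+\frac1{2m}+\frac\varepsilon2}\exp\big(3\sqrt{2\log Y}\,\big).
\]
Since $d$ is nondecreasing, it follows that $d(T)=o(T^{\frac12+\frac1{2m}+\varepsilon})$. This contradicts the hypothesis and proves Theorem~\ref{Thm2}. \qed

\subsection{The exponent $\phi$}

Since $\theta<\phi=1-\phi^2$, we can choose $v>\phi$ with $1-v^2>\theta$. Put
\[
\cL=\{\gamma\in\Gamma:|\zeta'(\rho)|>(\log\gamma)^{1+v}\}.
\]
As $v^2+v>1$, the estimate \eqref{large} gives
\begin{equation}\label{summable}
\sum_{\gamma\in\cL}\frac1{|\rho\zeta'(\rho)|}\ll\sum_{j\ge1}j^{-v^2-v}<\infty .
\end{equation}

We next show that $\cL$ is large. Let $\delta>0$ be small and put $k=v+\delta$. By \eqref{upper}, the zeros with $|\zeta'(\rho)|\le(\log T)^{1+v}$ contribute at most
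\[
(\log T)^{2\delta(1+v)}J_v(T)\ll(\log T)^{k(k+2)-\delta^2}
\]
to $J_k(T)$. Those with $|\zeta'(\rho)|>(\log T)^{1+k+\delta}$ contribute at most
\[
(\log T)^{-2\delta(1+k+\delta)}J_{k+\delta}(T)\ll(\log T)^{k(k+2)-\delta^2}.
\]
By \eqref{lower}, the remaining zeros contribute $\gg(\log T)^{k(k+2)}$. Their ordinates belong to $\cL$, so
\[
\#\big(\cL\cap(0,T]\big)\gg N(T)(\log T)^{k(k+2)-2k(1+k+\delta)}\gg T(\log T)^{1-k^2-2k\delta}.
\]
If $\delta$ is small enough, this count exceeds $T(\log T)^\theta$ for all large $T$.

For $\gamma\in\cL$ we choose numbers $\tilde\gamma$ satisfying (i) that, together with $1$, are linearly independent over $\Q$. This can be done one at a time, as each step excludes only countably many values. Property (ii) follows. By \eqref{summable}, these terms contribute an absolutely convergent series to (iii), whatever their signs.

Now let $\Gamma_j=(\Gamma\setminus\cL)\cap(2^j,2^{j+1}]$, and put $q_j=\lceil A\exp(2\cdot2^{j/4})\rceil$, where $A$ is a large absolute constant. For $\gamma\in\Gamma_j$, more than $N(2^{j+1})$ multiples of $1/q_j$ lie within $\exp(-\gamma^{1/4})$ of $\gamma$. Taking the ordinates in increasing order, we let $\tilde\gamma$ be such a multiple that has not been used before. For any choice of signs,
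\[
F_j(u)=\sum_{\gamma\in\Gamma_j}\frac{s_\gamma\,e^{i\tilde\gamma u}}{\rho\zeta'(\rho)}
\]
is then a trigonometric polynomial in $u/q_j$ of degree at most $2^{j+2}q_j$.

The Salem--Zygmund inequality \cite[Chapter 6]{Ka} implies that, for complex numbers $c_1,\dots,c_n$ with $n\ge2$, there are signs for which
\[
\sup_{t\in\R}\Big|\sum_{l\le n}\pm c_le^{ilt}\Big|\ll\Big(\log n\sum_{l\le n}|c_l|^2\Big)^{1/2}.
\]
Our hypothesis on the negative moment gives $\sum_{\gamma\in\Gamma_j}|\rho\zeta'(\rho)|^{-2}\ll2^{-j/2}$, and we have $\log(2^{j+2}q_j)\ll2^{j/4}$. So the signs $s_\gamma$ can be chosen to make $\sup_u|F_j(u)|\ll2^{-j/8}$. Summing over $j$ proves (iii), and with it Theorem~\ref{Thm3}. \qed

\end{document}
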